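\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lphi}{\mathcal L_\phi}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Sin}{\Sigma_{\rm in}}
\newcommand{\Sbd}{\Sigma_{\rm bd}}
\newcommand{\mm}{\mathfrak m}
\allowdisplaybreaks

\begin{document}
\title[Degenerate sign-changing profiles for fast diffusion]{Convergence to degenerate\\ sign-changing asymptotic profiles\\ for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a sign-changing solution of the fast diffusion equation in a bounded domain has a single asymptotic profile at its extinction time. This is known for isolated profiles and for polynomial nonlinearities. We remove both restrictions and impose instead a local condition on the zeros of one subsequential limit. On analytic domains, convergence with an algebraic rate is proved, in every dimension and for every subcritical exponent, when the nodal set of that limit is regular and transversal to the boundary. In the plane the nodal lines may also cross, provided that the exponent is irrational or, if no rate is required, an odd integer; this includes the Okuda--Dawson model. The proofs rest on gradient inequalities of \L ojasiewicz--Simon type at sign-changing solutions of the Lane--Emden equation. At a crossing the reduced energy is not analytic. We compute its singular part and show that no analytic function can compensate for it.
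\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with smooth boundary and let $2<q<2N/(N-2)_+$. We consider the fast diffusion equation
\begin{equation}\label{FD}
\partial_t(|u|^{q-2}u)=\Delta u\ \mbox{ in }\Omega\times(0,\infty),\qquad u|_{\partial\Omega}=0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $u_0\in H^1_0(\Omega)\setminus\{0\}$ may change sign. Weak solutions are understood as in \cite{A16,A21}. Each of them becomes extinct at a finite time $t_*>0$, and the function
$$
v(x,s)=(t_*-t)^{-1/(q-2)}u(x,t),\qquad s=\log\frac{t_*}{t_*-t},
$$
which we call a \emph{rescaled solution}, satisfies
\begin{equation}\label{RFD}
\partial_s(|v|^{q-2}v)=-J'(v)\ \mbox{ in }H^{-1}(\Omega).
\end{equation}
Here $\lambda_q=(q-1)/(q-2)$ and
$$
J(w)=\frac12\int_\Omega|\nabla w|^2\,\d x-\frac{\lambda_q}q\int_\Omega|w|^q\,\d x .
$$
Every sequence of times tending to infinity has a subsequence along which $v(s)$ converges strongly in $H^1_0(\Omega)$ to a nontrivial solution of
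\begin{equation}\label{LE}
-\Delta\phi=\lambda_q|\phi|^{q-2}\phi\ \mbox{ in }\Omega,\qquad\phi=0\ \mbox{ on }\partial\Omega
\end{equation}
(see \cite{BH80} and \cite[Theorem 1]{AK13}). We refer to such a $\phi$ as a \emph{limit point} of $v$. The asymptotic profile of $u$ is well defined only if there is just one limit point.

For non-negative solutions this was proved by Feireisl and Simondon \cite{FS00}, who adapted the gradient inequality of \L ojasiewicz \cite{Lo63} and Simon \cite{Si83}. Rates of convergence were then obtained by Bonforte and Figalli \cite{BF21} for non-degenerate profiles, and by Jin and Xiong \cite{JX23} and Choi, McCann and Seis \cite{CMS23} in general; see also \cite{AIM26} for Morse--Bott profiles. Here $\phi$ is called non-degenerate if
$$
\Lphi=-\Delta-\lambda_q(q-1)|\phi|^{q-2}:H^1_0(\Omega)\to H^{-1}(\Omega)
$$
is injective. For sign-changing solutions, Akagi \cite{A21} proved exponential convergence to non-degenerate profiles, and Akagi and Maekawa \cite{AM23} reached the rate predicted by the linearization. Without non-degeneracy, convergence itself is left open in \cite[\S1]{A21}, except when $\phi$ is isolated or $q$ is an even integer. This is a serious restriction: in a ball, no non-radial solution of \eqref{LE} is isolated.

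The difficulty is that $t\mapsto|t|^q$ is not analytic at $t=0$. If $\phi>0$, then $C^1$-small perturbations of $\phi$ are small relative to $\phi$, and the singularity is never felt. If $\phi$ changes sign, they move the nodal set and may change its topology. Smoothness is no substitute for analyticity, since parabolic equations with smooth nonlinearities can have bounded non-convergent solutions \cite{PS02}.

We shall replace the spectral assumption on $\Lphi$ by a condition on the zeros of $\phi$. Recall that $\phi\in C^3(\Ob)$, and set
$$
\Sigma=\{x\in\Ob:\phi(x)=0,\ \nabla\phi(x)=0\},\quad \Sin=\Sigma\cap\Omega,\quad\Sbd=\Sigma\cap\partial\Omega .
$$
Our hypothesis reads as follows:
\begin{itemize}
\item[(H)] The Hessian $\nabla^2\phi$ is a non-zero matrix at each point of $\Sigma$, and $\partial\Omega$ is real-analytic in a neighbourhood of $\Sbd$.
\end{itemize}
On $\Sbd$, the first requirement says that the tangential gradient of $\partial_\nu\phi$ does not vanish, so that the nodal set meets $\partial\Omega$ transversally. If $N=2$, it says on $\Sin$ that exactly two nodal lines cross. We distinguish three cases:
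\begin{itemize}
\item[(i)] $\Sin=\emptyset$, while $N$ and $q$ are arbitrary;
\item[(ii)] $\Sin\ne\emptyset$, $N=2$ and $q$ is irrational;
\item[(iii)] $\Sin\ne\emptyset$, $N=2$ and $q$ is an odd integer.
\end{itemize}
The exponent $q=3$ is that of the Okuda--Dawson model, which motivated \cite{BH80}. Our main result is the following.

\begin{theorem}[Convergence to possibly degenerate profiles]\label{T:conv}
Let $v$ be a {\rm(}possibly sign-changing{\rm)} rescaled solution. Suppose that one of its limit points $\phi$ satisfies {\rm(H)} and one of {\rm(i)--(iii)}. Then $v(s)\to\phi$ strongly in $H^1_0(\Omega)$ as $s\to\infty$. In the cases {\rm(i)} and {\rm(ii)} there exist $C,\kappa>0$ such that
\begin{equation}\label{rate}
\|v(s)-\phi\|_{H^1_0(\Omega)}\le C(1+s)^{-\kappa}\quad\mbox{ for }\ s\ge0 .
\end{equation}
\end{theorem}

Nothing is assumed about $\ker\Lphi$ or about the solutions of \eqref{LE} near $\phi$. The theorem follows from a statement on $J$ alone.

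\begin{theorem}[Gradient inequalities at sign-changing solutions]\label{T:GI}
Let $\phi$ be a nontrivial solution of \eqref{LE} satisfying {\rm(H)} and one of {\rm(i)--(iii)}. Then there exist $\theta\in(0,1)$ and $C,\delta>0$ such that
\begin{equation}\label{GI}
|J(w)-J(\phi)|\le C\,\mm\big(\|J'(w)\|_{H^{-1}(\Omega)}\big)\quad\mbox{ if }\ \|w-\phi\|_{H^1_0(\Omega)}<\delta,
\end{equation}
where $\mm(0)=0$ and
$$
\mm(\vep)=\begin{cases}\vep^{1+\theta}&\mbox{in the cases {\rm(i)} and {\rm(ii)}},\\ \vep\,|\log\vep|^{-1-\theta}&\mbox{in the case {\rm(iii)}}.\end{cases}
$$
In particular, all solutions of \eqref{LE} close to $\phi$ have the same energy.
\end{theorem}

In the plane, Theorem \ref{T:conv} yields an alternative valid for all initial data.

\begin{corollary}[Planar domains]\label{C:plane}
Let $\Omega\subset\R^2$ have analytic boundary, let $q$ be irrational or an odd integer, and let $u$ solve \eqref{FD}. Then either $(t_*-t)^{-1/(q-2)}u(t)$ converges in $H^1_0(\Omega)$ as $t\nearrow t_*$, or every one of its limit points has a zero of order at least three in $\Ob$.
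\end{corollary}

In balls the hypothesis can be verified for large classes of profiles. Let $J_{\rm nod}$ be the least energy of sign-changing solutions of \eqref{LE}. In a ball, the solutions attaining it are non-radial \cite{AP04} and therefore degenerate.

\begin{corollary}[The lowest sign-changing level in balls]\label{C:ball}
Let $\Omega$ be a ball, with $N$ and $q$ arbitrary. There exists $\delta>0$ such that no sign-changing solution of \eqref{LE} has energy in $(J_{\rm nod},J_{\rm nod}+\delta)$, and every rescaled solution with $\lim_{s\to\infty}J(v(s))<J_{\rm nod}+\delta$ converges and satisfies \eqref{rate}.
\end{corollary}

A function on a ball centred at the origin is called \emph{foliated Schwarz symmetric} if, after a rotation, it depends only on $|x|$ and $x_N$ and is non-decreasing in $x_N$ for fixed $|x|$. The next result places no bound on the energy or on the number of sign changes.

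\begin{corollary}[Foliated Schwarz symmetric data]\label{C:disc}
Let $\Omega$ be a disc and let $q$ be irrational or an odd integer. If $u_0$ is foliated Schwarz symmetric, then the rescaled solution converges in $H^1_0(\Omega)$.
\end{corollary}

The proof of Theorem \ref{T:GI} has two ingredients. First, we perturb $\phi$ in the form $(b\phi)\circ\Psi^{-1}$, where $b>0$ and $\Psi$ is a diffeomorphism of $\Ob$. The energy is analytic in $(b,\Psi)$, and in the case (i) these perturbations suffice. Second, a crossing can open, as $x_1x_2$ does when a constant $a$ is added to it, and no diffeomorphism undoes this. We show that the opening contributes a term of size $|a|^{q+1}$ to the energy, or $|a|^{q+1}\log(1/|a|)$ for odd $q$, \emph{with the same sign at every crossing}. The growth exponents of an analytic function near its critical set are rational and carry no logarithms. Hence the analytic part of the energy cannot cancel the gradient of this term.

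\begin{remark}[Origin of the tools]
The reduction to finite dimensions is that of Simon \cite{Si83}; see also Chill \cite{Ch03}. Straightening an interface in order to restore analyticity is familiar from free boundary problems \cite{KN77}. Lemma \ref{L:fin} below is inspired by the rationality of characteristic exponents in the work of Kurdyka, Mostowski and Parusi\'nski \cite{KMP00}. Gradient inequalities with moduli other than powers go back to Kurdyka \cite{Ku98}.
\end{remark}

\begin{remark}[What is not proved]
We do not settle the question of \cite{A21} for all profiles. The following are not covered: zeros of order at least three, interior singular zeros for $N\ge3$, crossings for non-integer rational $q$, and nodal sets that reach a non-analytic part of the boundary.
\end{remark}

\noindent
{\bf Plan of the paper.} Sections \ref{S:red}--\ref{S:GI} contain the proof of Theorem \ref{T:GI}; Section \ref{S:sing} and Lemma \ref{L:fin} are needed only when there are crossings. Theorem \ref{T:conv} is proved in Section \ref{S:conv} and the corollaries in Section \ref{S:cor}. Two one-dimensional integrals are evaluated in the Appendix.

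\medskip
\noindent
{\bf Notation.} We write $f(t)=|t|^{q-2}t$, and $\|\cdot\|$, $\|\cdot\|_*$ for the norms of $H^1_0(\Omega)$ and $H^{-1}(\Omega)$. Integrals without a specified domain are taken over $\Omega$. The letters $c,C$ denote positive constants which may depend on $\Omega,q,\phi$, and $A\asymp B$ means $cB\le A\le CB$. We set
$$
\alpha=q+1,\qquad n=\lceil q\rceil\ge3,
$$
and fix $\beta\in(0,1)$ with $\beta<q-2$, and also $\beta<n-q$ if $q$ is not an integer. Then $\phi\in C^{3,\beta}$. H\"older spaces are taken on $\Ob$, and the subscript $0$ indicates zero boundary values. The space $C^{-1,\beta}:=\Delta C^{1,\beta}_0$ contains, continuously, all distributions $\operatorname{div}F+F_0$ with $F\in C^\beta$ and $F_0\in L^\infty$ (see \cite[Theorem 8.34]{GT}). Finally, $d$ is a smooth function which is positive in $\Omega$ and equals the signed distance to $\partial\Omega$ near $\partial\Omega$, and $\varphi=\phi/d\in C^{2,\beta}$.

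\section{Finite-dimensional reduction}\label{S:red}

Up to the end of Section \ref{S:GI}, $\phi$ is as in Theorem \ref{T:GI}. The compact set $\mathcal N=\{x\in\Ob:\varphi(x)=0\}$ meets $\partial\Omega$ exactly in $\Sbd$. By (H), the tangential gradient of $\varphi$ does not vanish on $\Sbd$, so $\Sin$ stays away from $\partial\Omega$. If $N=2$, then $\nabla^2\phi$ is trace-free and non-zero on $\Sin$, hence invertible. Thus $\Sin=\{x^1,\dots,x^l\}$ is finite, with $l=0$ in the case (i).

Fix an open ball $B_0$ whose closure lies in $\Omega\setminus\mathcal N$.

\begin{lemma}\label{L:zeta}
There exists $\zeta=(\zeta_1,\dots,\zeta_m)\in C^\infty_c(B_0;\R^m)$ such that
$$
\mathcal A(h,\mu)=\Big(\Lphi h-\mu\cdot\zeta,\ \int h\zeta\Big)
$$
is an isomorphism from $H^1_0(\Omega)\times\R^m$ onto $H^{-1}(\Omega)\times\R^m$, and such that the $m$-dimensional space
$$
\mathcal T=\{h\in H^1_0(\Omega):\Lphi h\in\operatorname{span}(\zeta_1,\dots,\zeta_m)\}\subset C^{2,\beta}_0
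$$
contains functions $\psi_1,\dots,\psi_l$ with $\psi_i(x^j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
Let $l\ge1$, so that $N=2$. Suppose that $\sum c_jh(x^j)=0$ for all $h\in H^2\cap H^1_0$ with $\Lphi h\in C^\infty_c(B_0)$. This functional is continuous on $H^2\cap H^1_0$ and vanishes on $\ker\Lphi$, so it has the form $h\mapsto\int g\,\Lphi h$ with $g\in L^2$. Then $g$ is orthogonal to every element of $C_c^\infty(B_0)$ that is orthogonal to $\ker\Lphi$. After subtracting an element of the kernel, we have $g=0$ in $B_0$. Since $\Lphi g=0$ in the connected set $\Omega\setminus\Sin$, unique continuation gives $g=0$, and all $c_j$ vanish. Hence there are $\psi_i$ with $\psi_i(x^j)=\delta_{ij}$ and $\Lphi\psi_i\in C^\infty_c(B_0)$.

Let $V$ be the span of the $\Lphi\psi_i$ (so $V=\{0\}$ if $l=0$), and consider the finite-dimensional space $K_V=\{h\in H^1_0:h\perp V,\ \Lphi h\in V\}$, where orthogonality is meant in $L^2$. Suppose that $0\ne h\in K_V$. By unique continuation $h\not\equiv0$ in $B_0$, so $\int h\zeta_0\ne0$ for some $\zeta_0\in C^\infty_c(B_0)$. If $h'\in K_{V+\R\zeta_0}$, then $\int h\Lphi h'=\int h'\Lphi h=0$, which forces $\Lphi h'\in V$. Thus $K_{V+\R\zeta_0}$ is a proper subspace of $K_V$. After finitely many such enlargements we reach $K_V=\{0\}$, and we let $\zeta_1,\dots,\zeta_m$ be a basis of $V$. Then $\mathcal A$ is injective and Fredholm of index zero.
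\end{proof}

By elliptic regularity, $\mathcal A$ is also an isomorphism from $C^{2,\beta}_0\times\R^m$ onto $C^\beta\times\R^m$ and from $C^{1,\beta}_0\times\R^m$ onto $C^{-1,\beta}\times\R^m$. We put $\mathcal T_0=\{y\in\mathcal T:y=0\mbox{ on }\Sin\}$. Each element of $\mathcal T$ is uniquely of the form $y+a\cdot\psi$ with $y\in\mathcal T_0$ and $a\in\R^l$.

\begin{lemma}\label{L:smooth}
It suffices to prove \eqref{GI} for $w\in C^2_0$ close to $\phi$ in $C^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:zeta}, $(w,\mu)\mapsto(J'(w)-\mu\cdot\zeta,\int w\zeta)$ is a $C^1$ diffeomorphism near $(\phi,0)$. Given $w$ near $\phi$ in $H^1_0$, let $(\tilde w,\mu)$ be the preimage of $(0,\int w\zeta)$. Then $\|w-\tilde w\|+|\mu|\le C\|J'(w)\|_*$, whence
$$
\|J'(\tilde w)\|_*\le C\|J'(w)\|_*,\qquad|J(w)-J(\tilde w)|\le C\|J'(w)\|_*^2 .
$$
Since $-\Delta\tilde w=\lambda_qf(\tilde w)+\mu\cdot\zeta$ and $q$ is subcritical, $\tilde w$ is bounded in $C^{2,\beta}$. Therefore $\tilde w\to\phi$ in $C^2$ as $w\to\phi$ in $H^1_0$, and \eqref{GI} for $\tilde w$ implies \eqref{GI} for $w$.
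\end{proof}

\section{Analytic deformations of the nodal set}\label{S:def}

In this section we construct the solutions of $J'(w)=\mu\cdot\zeta$ whose nodal set is a deformation of that of $\phi$.

\begin{proposition}\label{P:def}
There is a real-analytic map
$$
y\mapsto(\Psi_y,b_y,\mu_y)\in C^{1,\beta}(\Ob;\R^N)\times C^{1,\beta}\times\R^m,
$$
defined near $0\in\mathcal T_0$ and equal to $(\mathrm{id},1,0)$ at $y=0$, such that $\Psi_y$ is a diffeomorphism of $\Ob$ and
\begin{equation}\label{base}
J'\big((b_y\phi)\circ\Psi_y^{-1}\big)=\mu_y\cdot\zeta .
\end{equation}
Moreover, $\Psi_y=\mathrm{id}$ and $b_y\phi=\phi+y+O(|y|^2)$ in $B_0$.
\end{proposition}

\begin{proof}
Let $\mathcal E=\{\eta\in C^{2,\beta}_0:\eta=0\mbox{ on }\Sin\}$. We associate with each small $\eta\in\mathcal E$ a pair $(\Psi,b)$ such that $(b\phi)\circ\Psi^{-1}=\phi+\eta$ to first order.

\emph{Step 1: cut-off functions.} Choose a neighbourhood $\mathcal U$ of $\Sbd$, at a positive distance from $\Sin$, in which $d$ is the signed distance and is analytic, and in which there is a smooth vector field $X_1$ with $X_1\cdot\nabla d=0$ and $X_1\cdot\nabla\varphi\ge c$ on $\mathcal U\cap\Ob$. This is possible by (H). Take $\chi,\tilde\chi\in C^\infty_c(\mathcal U;[0,1])$ with $\chi=1$ near $\Sbd$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$, and set
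$$
X=\tilde\chi X_1+(1-\tilde\chi)\nabla\phi .
$$
Choose a smooth function $\vartheta$, equal to $1$ near $\mathcal N$ and to $0$ in $B_0$, whose support is so close to $\mathcal N$ that $X\cdot\nabla\phi>0$ on $\operatorname{supp}\vartheta\cap(\Omega\setminus\Sin)$ and $\chi=1$ near $\operatorname{supp}\vartheta\cap\partial\Omega$. Let $\chi_j$ be cut-off functions equal to $1$ near $x^j$, with disjoint supports in $\{\vartheta=1\}\cap(\Omega\setminus\overline{\mathcal U})$.

\emph{Step 2: definition of $\Psi$ and $b$.} Since $\nabla^2\phi(x^j)$ is invertible and $\eta(x^j)=0$, there is an affine vector field $Y_j$, depending linearly on the $2$-jet of $\eta$ at $x^j$, such that $\eta+Y_j\cdot\nabla\phi$ has zero $2$-jet there. Put $\eta^\flat=\eta+\sum_j\chi_jY_j\cdot\nabla\phi\in C^{2,\beta}_0$ and
$$
Y=\sum_j\chi_jY_j-\frac{\vartheta\,\eta^\flat}{X\cdot\nabla\phi}\,X,\qquad b=1+(1-\vartheta)\frac\eta\phi .
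$$
Then
\begin{equation}\label{first}
(b-1)\phi-Y\cdot\nabla\phi=\eta .
\end{equation}
The maps $\eta\mapsto b\in C^{1,\beta}$ and $\eta\mapsto U:=b\phi\in C^{2,\beta}_0$ are affine and continuous.

Let $\mathcal Y$ be the space of functions $k\in C^{1,\beta}\cap C^2(\Omega\setminus\Sin)$ such that $\ell\,\nabla^2k\in C^\beta$ for every smooth $\ell$ vanishing on $\partial\Omega\cup\Sin$. The ideal of such $\ell$ is finitely generated, and with the resulting norm $\mathcal Y$ is a Banach algebra containing $C^{2,\beta}$. We claim that $\eta\mapsto Y$ is bounded from $\mathcal E$ into $\mathcal Y^N$.

Near $\partial\Omega$, the function $k=\eta/d$ belongs to $C^{1,\beta}$, and
$$
d\,\nabla^2k=\nabla^2\eta-\nabla d\otimes\nabla k-\nabla k\otimes\nabla d-k\nabla^2d\in C^\beta .
$$
Near $\operatorname{supp}\vartheta\cap\partial\Omega$ the same applies to $(X\cdot\nabla\phi)/d=X_1\cdot\nabla\varphi\ge c$, and hence to its reciprocal. Near $x^j$, which we take as the origin, $Y-Y_j=-\eta^\flat\nabla\phi/|\nabla\phi|^2$. On the annulus $1\le|x|\le4$, the $C^{2,\beta}$ norms of $\eta^\flat(\varrho\,\cdot)$ and $(\nabla\phi/|\nabla\phi|^2)(\varrho\,\cdot)$ are $O(\varrho^{2+\beta}\|\eta\|_{\mathcal E})$ and $O(\varrho^{-1})$ as $\varrho\to0$. Hence $\nabla Y$ and $x_i\nabla^2Y$ are bounded in $C^\beta$ by $C\|\eta\|_{\mathcal E}$. This proves the claim.

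Now define
$$
\Psi(x)=x+Y(x)-\chi(x)\big[d(x+Y(x))-d(x)\big]\nabla d(x+Y(x)).
$$
Since $d$ is analytic near $\operatorname{supp}\chi$, the Taylor series of the last term in powers of $Y$ converges in $\mathcal Y^N$. Thus $\eta\mapsto\Psi\in\mathcal Y^N$ is analytic near $0$. Its linear part is $Y$, because $Y\cdot\nabla d=0$ on $\operatorname{supp}\chi$. Near each boundary point we have either $Y=0$ or $\chi=1$, and therefore
\begin{equation}\label{dist}
d\circ\Psi=d\quad\mbox{ near }\partial\Omega .
\end{equation}
Being $C^1$-close to the identity, $\Psi$ is thus a diffeomorphism of $\Ob$.

\emph{Step 3: the equation in the new variables.} Let $w=U\circ\Psi^{-1}$ and $\mathsf G=(D\Psi)^TD\Psi$. In $\Omega\setminus\Sin$ we have
\begin{align*}
\mathcal P(\eta)&:=\big(-\Delta w-\lambda_qf(w)\big)\circ\Psi\\
&\phantom{:}=-\operatorname{tr}\big[\mathsf G^{-1}(\nabla^2U-\mathsf v\cdot\nabla^2\Psi)\big]-\lambda_qb^{q-1}f(\phi),
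\end{align*}
where $\mathsf v=(D\Psi)^{-T}\nabla U$ and $\mathsf v\cdot\nabla^2\Psi=\sum_i\mathsf v_i\nabla^2\Psi_i$. We claim that $\mathcal P$ is analytic from a neighbourhood of $0\in\mathcal E$ into $C^\beta$. Only the term $\mathsf v\cdot\nabla^2\Psi$ needs attention, and only near $\Sin\cup\partial\Omega$.

Near $x^j$ we have $\nabla U=\nabla\phi=\mathsf H(x)(x-x^j)$ with a matrix $\mathsf H\in C^{1,\beta}$, and the factor $x-x^j$ brings $\nabla^2\Psi$ into $C^\beta$. Near $\partial\Omega$ we have $\nabla U=d\,\nabla(U/d)+(U/d)\nabla d$. The first summand carries the factor $d$. For the second, differentiating \eqref{dist} twice gives
$$
\big((D\Psi)^{-T}\nabla d\big)\cdot\nabla^2\Psi=\nabla^2d-(D\Psi)^T(\nabla^2d\circ\Psi)D\Psi .
$$
The right-hand side is analytic in $\eta$ with values in $C^\beta$, since near each boundary point either $d$ is analytic or $\Psi=\mathrm{id}$. The claim follows.

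Clearly $\mathcal P(0)=0$. Write $\dot U=(b-1)\phi$. Using \eqref{first} and $\nabla\Delta\phi=-\lambda_qf'(\phi)\nabla\phi$, we find
$$
\mathcal P'(0)\eta=-\Delta(\dot U-Y\cdot\nabla\phi)-Y\cdot\nabla\Delta\phi-\lambda_qf'(\phi)\dot U=\Lphi\eta .
$$
By Lemma \ref{L:zeta}, $(\eta,\mu)\mapsto\Lphi\eta-\mu\cdot\zeta$ maps $\mathcal E\times\R^m$ onto $C^\beta$, since the values on $\Sin$ can be corrected by means of the $\psi_j$. Its kernel is parametrized by $\eta\in\mathcal T_0$. The analytic implicit function theorem now gives solutions $\eta_y=y+O(|y|^2)$ and $\mu_y$ of $\mathcal P(\eta)=\mu\cdot\zeta$. The corresponding $w$ lies in $C^1_0$ and is of class $C^2$ outside a finite subset of $\Omega$. Since $\Psi=\mathrm{id}$ and $b\phi=\phi+\eta$ in $B_0$, all assertions follow.
\end{proof}

For $h\in H^1_0(\Omega)$ we set
\begin{equation}\label{Jy}
\begin{aligned}
J_y(h)&=J\big((b_y(\phi+h))\circ\Psi_y^{-1}\big)\\
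&=\frac12\mathcal B_y(\phi+h,\phi+h)-\frac{\lambda_q}q\int g_y|\phi+h|^q,
\end{aligned}
\end{equation}
where $g_y=b_y^q\det D\Psi_y$ and
$$
\mathcal B_y(h,h')=\int\mathsf G_y^{-1}\nabla(b_yh)\cdot\nabla(b_yh')\det D\Psi_y .
$$
All coefficients here are analytic functions of $y$ with values in $C^\beta$. With $\zeta^y=b_y\zeta$, the identity \eqref{base} becomes $J_y'(0)=\mu_y\cdot\zeta^y$.

\section{Opening the crossings}\label{S:open}

We write $\xi=(y,a)\in\mathcal T_0\times\R^l$ and $r=|a|$. In the case (i) there is no variable $a$; we then set $r=0$, $h_\xi=0$, $\nu_\xi=\mu_y$ and $\rho_\xi=0$, and pass directly to \eqref{F}.

In the cases (ii) and (iii), we replace $f$ by a Taylor polynomial and consider the system
\begin{gather*}
\mathcal B_y(\phi+h,\cdot)-\lambda_qg_y\sum_{i=0}^{n-2}\frac{f^{(i)}(\phi)}{i!}h^i=\nu\cdot\zeta^y,\\
\int h\zeta^y=\int(a\cdot\psi)\zeta .
\end{gather*}
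The functions $f^{(i)}(\phi)$ are bounded because $n-2<q-1$. Hence the system is analytic in $(h,\nu,\xi)\in C^{1,\beta}_0\times\R^m\times(\mathcal T_0\times\R^l)$, with values in $C^{-1,\beta}\times\R^m$. Since $n-2\ge1$, its linearization in $(h,\nu)$ at the origin is $\mathcal A$. We obtain a solution $(h_\xi,\nu_\xi)$ which is analytic in $\xi$, with $h_{(y,0)}=0$ and $\partial_{a_j}h_\xi|_{\xi=0}=\psi_j$. Consequently, in $C^{1,\beta}_0$,
\begin{equation}\label{h}
\begin{gathered}
h_\xi=a\cdot\psi+O(|\xi|r),\qquad\nabla_yh_\xi=O(r),\qquad\nabla_ah_\xi=O(1),\\
a\cdot\nabla_ah_\xi=h_\xi+O(r^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{L:res}
The residual $\rho_\xi=J_y'(h_\xi)-\nu_\xi\cdot\zeta^y$ satisfies
$$
\|\rho_\xi\|_*+\|\nabla_y\rho_\xi\|_*+r\|\nabla_a\rho_\xi\|_*\le Cr^{n-1}.
$$
\end{lemma}

\begin{proof}
We have $\rho_\xi=-\lambda_qg_yQ(\phi,h_\xi)$, where $Q(z,t)$ is $f(z+t)$ minus its Taylor polynomial of degree $n-2$ in $t$. Note that $-1<q-n\le0$. Treating $|t|\le|z|/2$ and $|t|>|z|/2$ separately, we get
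$$
|Q(z,t)|\le C|z|^{q-n}|t|^{n-1},\qquad|\partial_tQ(z,t)|\le C|z|^{q-n}|t|^{n-2}.
$$
By \eqref{h}, $|h_\xi|+|\nabla_yh_\xi|+r|\nabla_ah_\xi|\le Crd$. Thus the three functions to be estimated are bounded pointwise by $Cr^{n-1}|\varphi|^{q-n}$. The zeros of $\varphi$ are regular points or non-degenerate saddles, so $|\varphi|^{q-n}\in L^p(\Omega)$ for some $p>1$. In the plane this space embeds into $H^{-1}(\Omega)$.
\end{proof}

We now define the reduced energy
\begin{equation}\label{F}
F(\xi)=J_y(h_\xi)-J(\phi)
\end{equation}
and the exponents
$$
\gamma=\min\{1,q-2\},\qquad\sigma=\min\{2(n-1),\,1+(1+\gamma)(n-1)\}.
$$
Thus $\sigma=\min\{4,2q-1\}$ for $q<3$, and $\sigma=2n-2\ge n+1$ for $q\ge3$. Hence
\begin{equation}\label{sigma}
\sigma>\alpha\ \mbox{ in the case (ii)},\qquad\sigma\ge\alpha\ \mbox{ in the case (iii)}.
\end{equation}

\begin{proposition}\label{P:red}
Let $w\in C^2_0$ be close to $\phi$ in $C^2$ and let $\|J'(w)\|_*\le\vep\le1$. Then there exists $\xi$ with $|\xi|\le C\|w-\phi\|$ such that
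\begin{gather*}
|J(w)-J(\phi)-F(\xi)|\le C(\vep^2+r^\sigma),\\
|\nabla_yF(\xi)|\le C(\vep+r^\sigma),\qquad|\nabla_aF(\xi)|\le C(\vep+r^{\sigma-1}).
\end{gather*}
\end{proposition}

\begin{proof}
The differential of $\xi\mapsto\int b_y(\phi+h_\xi)\zeta$ at $0$ is the isomorphism $(y,a)\mapsto\int(y+a\cdot\psi)\zeta$. We can therefore choose $\xi$ with $\int b_y(\phi+h_\xi)\zeta=\int w\zeta$. The function
$$
e=b_y^{-1}(w\circ\Psi_y)-\phi-h_\xi
$$
is small in $H^1_0$ and satisfies $\int e\zeta^y=0$. Moreover, $J(w)=J_y(h_\xi+e)$ and $\|J_y'(h_\xi+e)\|_*\le C\vep$. In the identity
$$
J_y'(h_\xi+e)=\nu_\xi\cdot\zeta^y+\rho_\xi+\Big(\int_0^1J_y''(h_\xi+te)\,\d t\Big)e,
$$
the operator in parentheses is close to $\Lphi$, and $\zeta^y$ is close to $\zeta$. Lemmata \ref{L:zeta} and \ref{L:res} thus give
\begin{equation}\label{e}
\|e\|+|\nu_\xi|\le C(\vep+r^{n-1}).
\end{equation}
The first assertion follows, because $J_y(h_\xi+e)=J_y(h_\xi)+\langle\rho_\xi,e\rangle+O(\|e\|^2)$.

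Next, keep $e$ fixed and consider $\Phi(\xi',e)=J_{y'}(h_{\xi'}+e)$ for $\xi'$ near $\xi$. By \eqref{Jy}, $\Phi(\xi',e)=J(w')$, where
$$
w'\circ\Psi_{y'}=\frac{b_{y'}}{b_y}\,w\circ\Psi_y+b_{y'}(h_{\xi'}-h_\xi).
$$
Since $w$ is bounded in $C^2$, the right-hand side differs from $w\circ\Psi_{y'}$ by $O(|\xi'-\xi|)$ in $C^1$. Hence $\|w'-w\|\le C|\xi'-\xi|$, and so $|\nabla_\xi\Phi(\xi,e)|\le C\vep$.

Let $\partial$ denote a partial derivative in $\xi$. Then
$$
\partial\Phi(\xi,e)=(\partial J_y)(h_\xi+e)+\langle J_y'(h_\xi+e),\partial h_\xi\rangle .
$$
We expand this in $e$. The functional $\partial J_y$ has locally bounded second derivative, and $J_y''$ is locally $\gamma$-H\"older continuous. The constant term is $\partial F(\xi)$. Since $\int e\zeta^y=0$, the linear term is
$$
\big\langle\partial[J_y'(h_\xi)],e\big\rangle=\langle\nu_\xi\cdot\partial\zeta^y+\partial\rho_\xi,e\rangle .
$$
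It follows that
$$
|\partial F(\xi)|\le C\Big(\vep+\big(|\nu_\xi|+\|\partial\rho_\xi\|_*+\|e\|\big)\|e\|+\|\partial h_\xi\|\,\|e\|^{1+\gamma}\Big).
$$
It remains to insert \eqref{h}, \eqref{e} and Lemma \ref{L:res}.
\end{proof}

\section{The singular part of the reduced energy}\label{S:sing}

In this section we are in the case (ii) or (iii). For small $r>0$ we put
$$
L(r)=\begin{cases}1&\mbox{in the case (ii)},\\ \log(1/r)&\mbox{in the case (iii)},\end{cases}\qquad\omega(r)=r^\alpha L(r).
$$
For $z\ne0$ let
$$
R(z,t)=|z+t|^q-\sum_{i=0}^n\binom qi|z|^q\Big(\frac tz\Big)^i,\qquad R_1=\partial_tR .
$$
We split $F=G+S$, where
$$
S(\xi)=-\frac{\lambda_q}q\int g_yR(\phi,h_\xi).
$$
Since $|\varphi|^{q-i}\in L^1(\Omega)$ for $i\le n$, and $h\mapsto h/d$ is bounded from $C^{1,\beta}_0$ into $C^\beta$, each of the integrals $\int g_y|\phi|^q(h_\xi/\phi)^i$ is analytic in $\xi$. Hence \emph{$G$ is real-analytic}, and $G(0)=0$. It turns out that $S$ is governed by the crossings alone.

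\begin{lemma}[Contribution of the crossings]\label{L:cross}
Let $\|g\|_{C^\beta}\le1$, and let $h,k\in C^{1,\beta}_0$ have norms at most $r$, where $r>0$ is small. Then
\begin{equation}\label{cross}
\int gR_1(\phi,h)k=\kappa_qL(r)\sum_{j=1}^l\frac{(g|h|^{q-1}hk)(x^j)}{|\det\nabla^2\phi(x^j)|^{1/2}}+\mathrm{Err}.
\end{equation}
In the case {\rm(ii)}, $\kappa_q=2\pi\tan(\pi q/2)$ and $|\mathrm{Err}|\le Cr^{\alpha+\beta/4}$. In the case {\rm(iii)}, $\kappa_q=4$ and $|\mathrm{Err}|\le Cr^\alpha$.
\end{lemma}

\begin{proof}
By homogeneity, $R_1(t\tau,t)=f(t)P(\tau)$ with $P=R_1(\cdot,1)$. Set
$$
I_0=\int_\R P(\tau)\,\d\tau,\qquad I_1=-\int_\R P(\tau)\log|\tau|\,\d\tau .
$$
By the Appendix, $I_0=0$ and $I_1=\pi\tan(\pi q/2)$ in the case (ii), while $I_0=2$ in the case (iii). Let $W(\tau)=|\tau|^{q-n}/(1+|\tau|)$ in the case (ii), and let $W$ be the indicator function of $[-1,1]$ in the case (iii). Taylor's formula for $|z|\ge2r$ and a termwise estimate for $|z|\le2r$ give
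\begin{equation}\label{W}
|R_1(z,t)|+r|\partial_tR_1(z,t)|\le Cr^{q-1}W(z/r)\quad\mbox{ for }\ |t|\le r ;
\end{equation}
for odd $q$ we also use that $R(z,t)=0$ when $|z|>|t|$. By the choice of $\beta$,
\begin{equation}\label{mom}
r^q\int_\R|z|^{\beta'}W(z/r)\,\d z\le Cr^{\alpha+\beta'}\quad\mbox{ for }\ 0\le\beta'\le\beta .
\end{equation}

Using a partition of unity, we may assume that $g$ is supported near a single point of $\Ob$. Away from $\mathcal N$ we have $|h|+|k|\le Cr|\phi|$, and the integral is $O(r^{n+1})$. This is an admissible error.

\emph{Regular points of $\mathcal N$.} Near an interior point we use coordinates $(\mathsf x,\mathsf y)$ with $\mathsf x=\phi$. Near a point of $\Sbd$ we use $(\mathsf x,\mathsf y)=(\varphi,d)$ and the identity $R_1(\phi,h)k=d^qR_1(\varphi,h/d)\,k/d$. In both situations the integral takes the form $\iint\mathcal I(\mathsf x;\mathsf x,\mathsf y)\,\d\mathsf x\,\d\mathsf y$, with $\mathsf x\in\R$ and $\mathsf y$ in a bounded interval, where
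$$
\mathcal I(z;\mathsf x,\mathsf y)=\tilde g(\mathsf x,\mathsf y)\,R_1\big(z,\tilde h(\mathsf x,\mathsf y)\big)\,\tilde k(\mathsf x,\mathsf y).
$$
Here $\tilde g$ includes the Jacobian and is extended by zero, and the $C^\beta$ norms of $\tilde g$, $\tilde h/r$ and $\tilde k/r$ are bounded. By \eqref{W}, with $r$ replaced by $Cr$ if necessary,
\begin{equation}\label{frz}
|\mathcal I(z;\mathsf p)-\mathcal I(z;\mathsf p')|\le Cr^qW(z/r)\,|\mathsf p-\mathsf p'|^\beta .
\end{equation}
By \eqref{mom}, we may therefore replace $\mathcal I(\mathsf x;\mathsf x,\mathsf y)$ by $\mathcal I(\mathsf x;0,\mathsf y)$ at the cost of $O(r^{\alpha+\beta})$. Since
\begin{equation}\label{zero}
\int_\R\mathcal I(z;\mathsf p)\,\d z=I_0\,(\tilde g|\tilde h|^{q-1}\tilde h\tilde k)(\mathsf p),
\end{equation}
what remains is zero in the case (ii) and $O(r^\alpha)$ in the case (iii).

\emph{Crossings.} Since $\phi\in C^{3,\beta}$, the Morse lemma provides $C^{1,\beta}$ coordinates centred at $x^j$ in which $\phi=\mathsf x\mathsf y$. The integral becomes that of $\mathcal I(\mathsf x\mathsf y;\mathsf x,\mathsf y)$ over $[-1,1]^2$, with $\mathcal I$ as above and $\tilde g(0,0)=g(x^j)|\det\nabla^2\phi(x^j)|^{-1/2}$. We claim that the integrand may be replaced by $\mathcal I(\mathsf x\mathsf y;0,0)$.

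By symmetry it suffices to consider $|\mathsf x|\le|\mathsf y|$. Under $z=\mathsf x\mathsf y$, Lebesgue measure on the square has image $2\log(1/|z|)\,\d z$ on $[-1,1]$. As $|\mathsf x|\le|z|^{1/2}$, \eqref{frz} and \eqref{mom} show that passing to $\mathcal I(\mathsf x\mathsf y;0,\mathsf y)$ costs $O(r^{\alpha+\beta/4})$. The remaining difference is
$$
\int_{-1}^1\frac{\d\mathsf y}{|\mathsf y|}\int_{|z|\le\mathsf y^2}\big[\mathcal I(z;0,\mathsf y)-\mathcal I(z;0,0)\big]\d z .
$$
By \eqref{frz} it is $O(r^\alpha)$, which suffices in the case (iii). In the case (ii), \eqref{zero} allows us to replace the inner integral by minus the integral over $|z|>\mathsf y^2$. There $|\mathsf y|^\beta\le|\mathsf y|^{\beta/2}|z|^{\beta/4}$, so the difference is $O(r^{\alpha+\beta/4})$. This proves the claim.

With $t=h(x^j)$, which we may assume non-zero, we are left with
\begin{multline*}
2\int_{-1}^1\mathcal I(z;0,0)\log\frac1{|z|}\,\d z\\
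=2\tilde g(0,0)|t|^{q-1}t\,k(x^j)\Big(I_0\log\frac1{|t|}+I_1\Big)+O(r^{n+1}).
\end{multline*}
The last term comes from extending the integral to $\R$. Since $|t|^q\log(r/|t|)\le Cr^q$, this proves \eqref{cross}.
\end{proof}

\begin{proposition}\label{P:S}
For small $\xi$ with $a\ne0$ it holds that
\begin{gather*}
|\nabla_yS|+r|\nabla_aS|\le C\omega(r),\qquad|a\cdot\nabla_aS|\ge c\,\omega(r),\\
|a\cdot\nabla_aS-\alpha S|\le Cr^\alpha .
\end{gather*}
Moreover, $S$ and $\nabla S$ vanish for $a=0$.
\end{proposition}

\begin{proof}
The function $S=F-G$ is of class $C^1$, and
$$
\partial S=-\frac{\lambda_q}q\int\big[(\partial g_y)R(\phi,h_\xi)+g_yR_1(\phi,h_\xi)\,\partial h_\xi\big].
$$
Since $R(\phi,h)=\int_0^1R_1(\phi,th)h\,\d t$, Lemma \ref{L:cross} applies to both terms. Together with \eqref{h} it gives the first bound, and also
$$
a\cdot\nabla_aS=T+\mathrm{Err},\qquad\alpha S=T+\mathrm{Err},
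$$
with errors of the size stated in that lemma and
$$
T=-\frac{\lambda_q\kappa_q}q\,L(r)\sum_{j=1}^l\frac{g_y(x^j)\,|h_\xi(x^j)|^{\alpha}}{|\det\nabla^2\phi(x^j)|^{1/2}} .
$$
Here $\kappa_q\ne0$, all summands are non-negative, and $h_\xi(x^j)=a_j+O(|\xi|r)$. Hence $|T|\asymp\omega(r)$, while $\mathrm{Err}=o(\omega(r))$.
\end{proof}

\section{Proof of the gradient inequalities}\label{S:GI}

We use the following form of Hironaka's theorem (see \cite[Theorem 4.4]{BM88}). Let $K$ be a compact subset of a real-analytic manifold, and let finitely many analytic functions be given, none of which vanishes identically on a component. Then $K$ is covered by finitely many sets $\pi(\mathsf Q)$, where $\mathsf Q$ is a compact cube centred at the origin and $\pi$ is analytic near $\mathsf Q$, in such a way that each given function composed with $\pi$ is a monomial times an analytic function without zeros on $\mathsf Q$.

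\begin{lemma}\label{L:fin}
Let $G$ be real-analytic near the origin of $\mathcal T_0\times\R^l$ with $G(0)=0$. Let $\alpha$, $L$ and $\omega$ be as in the case {\rm(ii)} or {\rm(iii)}, and let $C_0\ge1$. There exist $\theta\in(0,1)$ and $C>0$ with the following property. Suppose that $\xi=(y,a)$ is small, that $r=|a|>0$, and that a number $\varsigma$ and a vector $p=(p_y,p_a)$ satisfy
\begin{equation}\label{jet}
\begin{gathered}
|p_y|+r|p_a|\le C_0\omega(r),\qquad|a\cdot p_a|\ge\omega(r)/C_0,\\
|a\cdot p_a-\alpha\varsigma|\le C_0r^\alpha .
\end{gathered}
\end{equation}
If $|\nabla G(\xi)+p|\le\vep$ with $0<\vep<1/2$, then $|G(\xi)+\varsigma|\le C\mm(\vep)$.
\end{lemma}

\begin{proof}
We write $G=G(\xi)$, $\omega=\omega(r)$ and $E=a\cdot\nabla_aG(\xi)$. By assumption,
\begin{equation}\label{basic}
|\varsigma|\le C\omega,\qquad|\nabla_yG|+r|\nabla_aG|\le C(\vep+\omega),\qquad|E+a\cdot p_a|\le r\vep .
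\end{equation}
If $G\equiv0$, then $\omega\le Cr\vep$, whence $|\varsigma|\le C\vep^{\alpha/(\alpha-1)}$ and we are done.

Otherwise we apply Hironaka's theorem to the functions $G(y,r\hat a)$ and $r$ of the variables $(y,\hat a,r)\in\mathcal T_0\times\mathbb S^{l-1}\times\R$, for $|y|+|r|$ small. Our point has a preimage $z$ in one of finitely many charts. There $G$ and $r$ are non-vanishing multiples of monomials, so that
$$
|G|\asymp\prod_i|z_i|^{A_i},\qquad r\asymp\prod_i|z_i|^{B_i}
$$
with non-negative integers $A_i,B_i$. Let $M\ge2$ bound $\sum A_i$ and $\sum B_i$ in all charts. We compute $z_i\partial_{z_i}G$ once from the monomial form and once by the chain rule. Since $E=r\partial_rG$, this gives
\begin{equation}\label{key}
|A_iG-B_iE|\le C|z_i|\,(|G|+\vep+\omega)\quad\mbox{ for all }i .
\end{equation}
As $|G|$ is small, some index $i$ has $A_i\ge1$ and $|z_i|\le C|G|^{1/M}$. Hence
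\begin{equation}\label{G}
|G|\le C|E|+C|G|^{1/M}(\vep+\omega).
\end{equation}

Let $\mathcal R$ be the finite set of the rational numbers $A_i/B_i$ with $B_i\ge1$, taken over all charts. Let $M'\ge1$ bound $\sum_i|A_i-\varrho B_i|$ for all charts and all $\varrho\in\mathcal R$. Fix $0<\delta_1\le1/(2M)$ such that
\begin{equation}\label{gap}
2M'\delta_1<|\alpha-\varrho|\quad\mbox{ for all }\ \varrho\in\mathcal R\setminus\{\alpha\}.
\end{equation}

\emph{First regime: $\vep\ge r^{-\delta_1}\omega$.} Then $r^\alpha\le\vep$, and \eqref{basic} yields
$$
|\varsigma|+|E|\le Cr^{\delta_1}\vep\le C\vep^{1+\delta_1/\alpha}.
$$
By \eqref{G}, $|G|\le C(\vep^{1+\delta_1/\alpha}+\vep^{M/(M-1)})$. Thus $|G+\varsigma|\le C\vep^{1+\theta}$ for small $\theta>0$, which suffices in both cases.

\emph{Second regime: $\vep<r^{-\delta_1}\omega$.} Put $\Lambda=1+\vep/\omega\le2r^{-\delta_1}$. Now $r\vep=o(r^\alpha)$, so $|E|\asymp\omega$ by \eqref{jet} and \eqref{basic}. From \eqref{G} we get $|G|\le C\Lambda\omega$, and \eqref{key} becomes
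\begin{equation}\label{key2}
|A_iG-B_iE|\le C|z_i|\Lambda\omega .
\end{equation}
Choose $i_0$ with $B_{i_0}\ge1$ and $|z_{i_0}|\le Cr^{1/M}$, and set $\varrho=A_{i_0}/B_{i_0}$. Then
\begin{equation}\label{euler}
|\varrho G-E|\le Cr^{1/(2M)}\omega .
\end{equation}
For small $r$ it follows that $\varrho>0$ and $|G|\asymp\omega$. Inserting \eqref{euler} into \eqref{key2}, we see that $|z_i|\ge c/\Lambda$ whenever $A_i\ne\varrho B_i$. Consequently,
\begin{equation}\label{pinch}
c\Lambda^{-M'}\le r^{\alpha-\varrho}L(r)\le C\Lambda^{M'},
\end{equation}
because the middle term is comparable to $|G|/r^\varrho\asymp\prod_i|z_i|^{A_i-\varrho B_i}$. In view of \eqref{gap}, this forces $\varrho=\alpha$ for small $r$.

In the case (ii) the number $\alpha$ is irrational, so the second regime does not occur. In the case (iii), \eqref{pinch} gives $\Lambda\ge cL(r)^{1/M'}$, and hence
$$
\vep\ge c\,r^\alpha L(r)^{1+1/M'} .
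$$
In particular $|\log\vep|\le\alpha L(r)$. On the other hand, by \eqref{euler}, \eqref{basic} and \eqref{jet},
$$
\alpha|G+\varsigma|\le|\alpha G-E|+|E+a\cdot p_a|+|\alpha\varsigma-a\cdot p_a|\le Cr^\alpha .
$$
Therefore $|G+\varsigma|\le C\vep|\log\vep|^{-1-1/M'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:GI}]
By Lemma \ref{L:smooth} we may assume that $w$ is close to $\phi$ in $C^2$. Let $\vep\ge\|J'(w)\|_*$ be small and positive, and let $\xi$ be given by Proposition \ref{P:red}.

In the case (i), $F(y)=J_y(0)-J(\phi)$ is analytic by \eqref{Jy}. \L ojasiewicz's inequality \cite{Lo63} gives $|F|\le C|\nabla F|^{1+\theta}$ near $0$ for some $\theta\in(0,1)$, and Proposition \ref{P:red} yields $|J(w)-J(\phi)|\le C\vep^{1+\theta}$. In the cases (ii) and (iii), the same argument applied to $G$ works if $a=0$.

Let $a\ne0$. By Proposition \ref{P:red} there are
$$
\varsigma=S(\xi)+O(r^\sigma),\quad p_y=\nabla_yS(\xi)+O(r^\sigma),\quad p_a=\nabla_aS(\xi)+O(r^{\sigma-1})
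$$
such that
$$
|J(w)-J(\phi)-G(\xi)-\varsigma|\le C\vep^2,\qquad|\nabla G(\xi)+p|\le C\vep .
$$
By Proposition \ref{P:S} and \eqref{sigma}, they satisfy \eqref{jet} with $C_0$ independent of $w$. Lemma \ref{L:fin} gives $|J(w)-J(\phi)|\le C\mm(\vep)$. We conclude by letting $\vep\searrow\|J'(w)\|_*$.
\end{proof}

\section{Convergence of rescaled solutions}\label{S:conv}

We recall from \cite{A16} and \cite[\S2]{A21} that $v$ is bounded in $H^1_0(\Omega)$, that $s\mapsto f(v(s))$ is locally absolutely continuous in $H^{-1}(\Omega)$, and that $s\mapsto J(v(s))$ is non-increasing, with
\begin{equation}\label{diss}
\|\partial_sf(v(s))\|_*^2=\|J'(v(s))\|_*^2\le-C\frac{\d}{\d s}J(v(s))\quad\mbox{ for a.e. }s>0 .
\end{equation}
In this section constants may also depend on $v$.

\begin{proof}[Proof of Theorem \ref{T:conv}]
Let $v(s_k)\to\phi$ with $s_k\to\infty$. Then $H(s)=J(v(s))-J(\phi)$ decreases to $0$. If $H$ vanishes at a finite time, then $v=\phi$ from that time on by \eqref{diss}. So we assume $H>0$.

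By \eqref{LE} and the convexity of $|\cdot|^q$,
\begin{align*}
\frac12\|v-\phi\|^2&=H+\lambda_q\int\Big[\frac{|v|^q-|\phi|^q}q-f(\phi)(v-\phi)\Big]\\
&\le H+\lambda_q\langle f(v)-f(\phi),v-\phi\rangle .
\end{align*}
Writing $Z(s)=\|f(v(s))-f(\phi)\|_*$, we obtain
\begin{equation}\label{ctrl}
\|v(s)-\phi\|^2\le4H(s)+4\lambda_q^2Z(s)^2 .
\end{equation}
Hence there is $\delta'>0$ such that \eqref{GI} applies to $v(s)$ whenever $H(s)<\delta'$ and $Z(s)<\delta'$. At such times $\|J'(v)\|_*\ge c\,\Theta(H)$, where $\Theta(t)=t^{1/(1+\theta)}$ in the cases (i) and (ii), and $\Theta(t)=t|\log t|^{1+\theta}$ in the case (iii). In all cases $\Xi(t)=\int_0^t\d\tau/\Theta(\tau)$ is finite, and \eqref{diss} gives
\begin{equation}\label{length}
\|\partial_sf(v(s))\|_*\le-C_1\frac{\d}{\d s}\Xi(H(s)).
\end{equation}
Choose $k$ so large that $H(s_k)<\delta'$ and $Z(s_k)+C_1\Xi(H(s_k))<\delta'$. Integrating \eqref{length}, we see that the continuous function $Z$ never reaches $\delta'$ after $s_k$. Thus \eqref{length} holds for a.e.\ $s>s_k$. It follows that $f(v(s))$ converges in $H^{-1}(\Omega)$, necessarily to $f(\phi)$, and that $Z(s)\le C_1\Xi(H(s))$. By \eqref{ctrl}, $v(s)\to\phi$ in $H^1_0(\Omega)$.

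In the cases (i) and (ii), \eqref{diss} also gives $H'\le-cH^{2/(1+\theta)}$. Hence $H(s)\le Cs^{-(1+\theta)/(1-\theta)}$ for large $s$. Since $Z\le CH^{\theta/(1+\theta)}$, we obtain \eqref{rate} with $\kappa=\theta/(1-\theta)$.
\end{proof}

\section{Proofs of corollaries}\label{S:cor}

Corollary \ref{C:plane} is immediate: a limit point without zeros of order at least three satisfies (H) and one of (i)--(iii). For the other two corollaries we need the following lemma.

\begin{lemma}\label{L:FSS}
Let $\Omega$ be a ball centred at the origin and let $\phi$ be a nontrivial foliated Schwarz symmetric solution of \eqref{LE}. Then {\rm(H)} holds. If $\phi$ changes sign and has exactly two nodal domains, then $\Sin=\emptyset$.
\end{lemma}

\begin{proof}
If $\phi$ is radial, then $\Sigma=\emptyset$ by uniqueness for the radial ordinary differential equation. Otherwise, the function
$$
g=x_1\partial_N\phi-x_N\partial_1\phi
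$$
is non-negative and non-trivial in $\Omega^+=\Omega\cap\{x_1>0\}$. It vanishes on $\partial\Omega^+$ and solves $\Lphi g=0$. By the strong maximum principle $g>0$ in $\Omega^+$, so $\Sin$ lies on the $x_N$-axis.

Hopf's lemma on the flat part of $\partial\Omega^+$ gives
$$
\partial_1g=\partial_N\phi-x_N\partial_1^2\phi>0
$$
at interior points of that axis. Hence $x_N\partial_1^2\phi<0$ on $\Sin$. Hopf's lemma on the curved part shows that the tangential gradient of $\partial_\nu\phi$ does not vanish away from the poles, and that $\partial_\nu\phi$ is strictly monotone in $x_N$. If $\partial_\nu\phi$ vanished at a pole, then $(\partial_\nu\phi)^2$ would be strictly monotone too. This contradicts the identity $\int_{\partial\Omega}(\partial_\nu\phi)^2x_N=0$, which is obtained by testing \eqref{LE} with $\partial_N\phi$. Thus (H) holds.

Finally, let $x^0\in\Sin$. Replacing $\phi$ by $-\phi(-\,\cdot)$ if necessary, we may assume $x^0_N>0$. Then $\partial_N^2\phi(x^0)=-(N-1)\partial_1^2\phi(x^0)>0$, so $\phi$ is positive on the axis on both sides of $x^0$. But $\phi\le\phi(x^0)=0$ on the sphere $|x|=|x^0|$. Hence $\{\phi>0\}$ is disconnected, and $\phi$ has at least three nodal domains.
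\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ball}]
In a ball, every sign-changing solution with energy $J_{\rm nod}$ has exactly two nodal domains \cite{BW03} and is foliated Schwarz symmetric \cite{BWW05}. By Lemma \ref{L:FSS} it satisfies (H) and (i).

Suppose that $\phi_k$ are sign-changing solutions with $J(\phi_k)>J_{\rm nod}$ and $J(\phi_k)\to J_{\rm nod}$. A subsequence converges in $H^1_0(\Omega)$ to a solution $\phi$ with energy $J_{\rm nod}$. Testing \eqref{LE} with $\phi_k^\pm$ and using the Sobolev inequality gives $\|\phi_k^\pm\|_{L^q}\ge c$, so $\phi$ changes sign. Theorem \ref{T:GI} then yields $J(\phi_k)=J_{\rm nod}$ for large $k$, a contradiction. This proves the first assertion.

Consequently, a limit point of $v$ either changes sign and has energy $J_{\rm nod}$, or has one sign. In the latter case $\Sigma=\emptyset$ by the strong maximum principle and Hopf's lemma. Theorem \ref{T:conv} applies in both cases.
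\end{proof}

\begin{proof}[Proof of Corollary \ref{C:disc}]
A function $w$ is foliated Schwarz symmetric about the positive $x_2$-axis if and only if $w\ge w\circ\iota$ in every half-disc containing that semi-axis, where $\iota$ is the reflection in the diameter of the half-disc. The solutions $u$ and $u\circ\iota$ agree on the boundary of the half-disc, so the comparison principle preserves these inequalities. Hence every limit point of $v$ is foliated Schwarz symmetric, and Lemma \ref{L:FSS} and Theorem \ref{T:conv} apply.
\end{proof}

\appendix

\section{Two integrals}

We compute the numbers $I_0$ and $I_1$ used in Lemma \ref{L:cross}. With $\mathsf a(\tau)=|\tau|^q$ we have
$$
P(\tau)=\mathsf a'(\tau+1)-\sum_{j=0}^{n-1}\frac{\mathsf a^{(j+1)}(\tau)}{j!}.
$$
If $q$ is an odd integer, then $P(\tau)=2q(1+\tau)^{q-1}$ on $(-1,0)$ and $P=0$ elsewhere. Hence $I_0=2$ and $I_1$ is finite.

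Let $n-1<q<n$. The derivatives of $\mathsf a$ up to order $n$ are locally integrable and agree with the distributional ones. Away from $k=0$, the Fourier transform of $\mathsf a$ is $c_q|k|^{-q-1}$, where $c_q=-2\Gamma(q+1)\sin(\pi q/2)$. Therefore
$$
\widehat P(k)=\int_\R P(\tau)\mathrm e^{-\mathrm ik\tau}\d\tau=c_q\,\mathrm ik\,|k|^{-q-1}\Big(\mathrm e^{\mathrm ik}-\sum_{j=0}^{n-1}\frac{(\mathrm ik)^j}{j!}\Big)\quad\mbox{ for }k\ne0 .
$$
This is $O(|k|^{n-q})$ as $k\to0$. Since $P\in L^1(\R)$, we get $I_0=\widehat P(0)=0$.

Next, $\int_0^K(\cos k\tau-\cos k)\,\d k/k$ tends to $-\log|\tau|$ as $K\to\infty$, and it is bounded in modulus by $2\big|\log|\tau|\big|$. By dominated convergence, $I_0=0$ and the Cauchy--Saalsch\"utz formula for the Gamma function,
\begin{align*}
I_1&=\int_0^\infty\operatorname{Re}\widehat P(k)\,\frac{\d k}k=c_q\operatorname{Re}\big(\mathrm i\,\Gamma(-q)\,\mathrm e^{-\mathrm i\pi q/2}\big)\\
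&=\frac{2\pi\sin^2(\pi q/2)}{\sin\pi q}=\pi\tan\frac{\pi q}2 .
\end{align*}

\end{document}
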